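# Exact inaccuracy rates for nonlinear distributed inference over random networks with applications to decentralized learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the large deviations principle for consensus+innovations algorithms with nonlinear innovations, including decentralized stochastic gradient descent (SGD), over i.i.d. random networks. The stochastic weight matrices may have any distribution, and the nodes may hold different data. The exact rate function is the value of a control problem in which the state jumps at no cost along products of weight matrices and, between jumps, moves in modes indexed by idempotent limits of such products. For symmetric networks the modes are partitions into clusters, and their costs are explicit. For these networks we show that, with convex losses and nondegenerate noise, the rate function of every node equals that of a fusion center on a neighborhood of the minimizer. We compute in a scalar model where this equality ends, and we find the exponent of the escape time from a local minimum of a nonconvex loss.

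## I. Introduction

A convergent estimator can still be far from its target at a given iteration, and large deviations theory measures how unlikely this is. If $X_{i,t}$ is the estimate at node $i$ of a network and $\alpha_t$ is the step size, one seeks a rate function $I_i$ such that
$$\mathbb P(X_{i,t}\in G)\approx \exp\Big(-\alpha_t^{-1}\inf_{y\in G}I_i(y)\Big).$$
The infimum is the inaccuracy rate of the region $G$.

For distributed algorithms this question has been studied when the iterates are weighted averages of the observations. Static networks are treated in [3]–[5]. For random networks, [2] bounds the error exponents through the rate of consensus, which is computed in [6]. Our starting point is the work of Bajović [1], who bounds $I_i$ from both sides for symmetric weights and identically distributed observations. The bounds meet for critical nodes, whose isolation is the most likely way to disconnect the network, and for networks that are always connected. The existence of $I_i$ at a general node is left open there.

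Most estimation and learning problems lead instead to nonlinear updates [7]. For these, central limit theorems [8], mean square estimates [9] and high-probability bounds [10] are available, but they do not identify a rate function. Large deviations are better understood for a single processor. See [11], [12] for stochastic approximation, [13] for nonconvex SGD, and [14] for strongly convex SGD with steps $a/t$, where the rate is exact for quadratic costs and is bounded otherwise. These results concern updates of the order of the step size. A consensus step, by contrast, can move the state by a macroscopic amount, and the network can stay split for a macroscopic time at a finite exponential cost.

**Contributions.** To our knowledge, this paper gives the first large deviations principle (LDP) for nonlinear distributed inference over random networks.

1. Theorem 9 gives the joint LDP of all nodes over a finite horizon, with its exact rate function. It assumes no convexity, symmetry, connectivity or positivity of weights, and no independence between network and data.
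2. Theorem 10 gives the LDP as $t\to\infty$ for stable algorithms. It covers decentralized SGD and, as the linear special case, every node in the model of [1].
3. For symmetric networks, Theorem 14 shows that each node has exactly the centralized rate function near the minimizer. Theorem 15 computes the transition away from it in closed form, and Theorem 16 gives escape times for nonconvex losses.

The mechanism of isolating a group of nodes during a final stretch of time comes from [1]. Cutting a trajectory into totally ordered pieces is borrowed from the theory of reducible Markov chains [15], [16]. Time discretization and the treatment of exit times follow Freidlin and Wentzell [17], and the lower bound uses the Gärtner–Ellis tilting argument [18]. The new difficulty is that an innovation depends on the product of earlier weight matrices, which determines where it is evaluated, and on the product of later ones, which determines where it is sent. We follow both products at once in a compact semigroup.

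**Notation.** For a norm $|\cdot|$, the dual norm is $|\cdot|_*$ and the operator norm is $\|\cdot\|$. A superscript $*$ denotes convex conjugation, for which we use standard facts from [19]. The constant $C$ may change from line to line. For $x=(x_1,\dots,x_N)\in(\mathbb R^d)^N$ we put $\bar x=N^{-1}\sum_i x_i$, and $1\otimes y=(y,\dots,y)$ is called a consensus state.

**Paper organization.** Sections II and III set up the model and the control problem. Section IV states the main theorems, Section V applies them, and Section VI proves them. Section VII concludes, and the appendices hold the remaining proofs.

## II. System model

**The algorithm.** Each node $i\in V=\{1,\dots,N\}$ applies a random innovation map $g_{i,t}:\mathbb R^d\to\mathbb R^d$ and then averages:
$$\widehat X_{i,t}=X_{i,t-1}+\alpha_t g_{i,t}(X_{i,t-1}),\qquad X_{i,t}=\sum_j W_{ij,t}\widehat X_{j,t}.\tag{1}$$
Here $W_t$ is a random row-stochastic matrix, acting blockwise on $\mathbb R^{Nd}$. With $F_t=W_tg_t$, this is an instance of the recursion
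$$X_t=W_tX_{t-1}+\alpha_tF_t(X_{t-1}),\qquad X_t\in\mathbb R^D,\tag{2}$$
which is what we analyze. Initial states are deterministic.

**Assumption 1 (Random model).** The pairs $(W_t,F_t)$ are i.i.d. For some norm on $\mathbb R^D$ and some constant $K$:

1. $\|W_t\|\le1$ and $F_t$ is $K$-Lipschitz;
2. $\zeta_t=|F_t(0)|$ satisfies $\Lambda_0(\nu):=\log\mathbb E e^{\nu\zeta_t}<\infty$ for all $\nu$.

Every stochastic matrix has norm one for $|x|=\max_i|x_i|_2$. Assumption 1 therefore places no restriction on the law of the weights in (1).

**Example 2.** The choice $g_{i,t}(y)=Z_{i,t}-y$, $\alpha_t=1/t$ is the algorithm of [1], which includes log-linear social learning. The choice $g_{i,t}=-\nabla\ell_{i,t}$, for sampled losses $\ell_{i,t}$, is decentralized SGD. The momentum method $u_t=\beta u_{t-1}+\alpha_tg_t(X_{t-1})$, $X_t=W_t(X_{t-1}+u_t)$, with $0<\beta<1$, has the form (2) for the norm $|x|+\beta|u|/(1-\beta)$.

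The next two assumptions are used only where stated.

**Assumption 3 (Symmetric network).** The algorithm is (1), and $W_t,g_{1,t},\dots,g_{N,t}$ are independent and i.i.d. over time. Each $g_{i,t}$ is $K$-Lipschitz, and $|g_{i,t}(0)|$ has all exponential moments. The matrix $W_t$ is symmetric, its diagonal entries are bounded below by a positive constant, and the graph of $\mathbb EW_t$ is connected.

Under Assumption 3 we use the Euclidean norm, for which Assumption 1 holds. We write $b_i=\mathbb Eg_{i,t}$ and $b=N^{-1}\sum_ib_i$.

**Assumption 4 (Stability).** There are $\bar\alpha,\mu,q>0$ with the following property. For $0<\alpha\le\bar\alpha$, the map $\mathcal T=W_1+\alpha F_1$ is almost surely $1$-Lipschitz, and for all $x,x'$,
$$\mathbb P\big(|\mathcal Tx-\mathcal Tx'|\le(1-\mu\alpha)|x-x'|\big)\ge q.$$

**Lemma 5.** Let $g_{i,t}=-\nabla\ell_{i,t}$, where the $\ell_{i,t}$ are convex with $K$-Lipschitz gradients. Assumption 4 holds in each of the following cases.

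1. Every $\ell_{i,t}$ is $\mu$-strongly convex. The stochastic weights are arbitrary, and $q=1$.
2. Assumption 3 holds, and $(y-y')^\top(b_i(y')-b_i(y))\ge(y-y')^\top P_i(y-y')$ for all $y,y'$, where $P_i\succeq0$ and $\sum_iP_i\succ0$.

The proof is in Appendix A. In case 2, no single node needs to be able to identify the minimizer.

## III. Problem formulation: Modes and the action of a path

A family $X^\varepsilon$ satisfies the LDP with speed $1/\varepsilon$ and rate function $I$ if $I$ is lower semicontinuous and
$$\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P(X^\varepsilon\in G)\le-\inf_GI\ \ (G\text{ closed}),\qquad \liminf_{\varepsilon\to0}\varepsilon\log\mathbb P(X^\varepsilon\in G)\ge-\inf_GI\ \ (G\text{ open}).$$
The rate function is good if its sublevel sets are compact.

**The semigroup of the network.** Let $\Phi(t,s)=W_t\cdots W_s$ and $\Phi_n=\Phi(n,1)$, with empty products equal to the identity. Let $\mathcal S$ be the closure of the set of finite products of matrices in the support of $W_1$, including the empty product. This is a compact semigroup. Every neighborhood of an element of $\mathcal S$ contains $\Phi_m$ with positive probability for some $m\ge0$.

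The first-order effect of $n$ innovations is
$$S_n(x)=\sum_{k=1}^n\Phi(n,k+1)F_k(\Phi_{k-1}x).$$
If primes refer to iterations $n+1,\dots,n+m$, then
$$S_{n+m}(x)=\Phi'_mS_n(x)+S'_m(\Phi_nx).\tag{3}$$
Moreover,
$$|S_n(x)|\le\sum_{k\le n}(\zeta_k+K|x|),\qquad |S_n(x)-S_n(y)|\le nK|x-y|.\tag{4}$$

**Definition 6 (Modes).** For $\Pi\in\mathcal S$ with $\Pi^2=\Pi$, let
$$\Xi_n^\Pi(x,\lambda)=\max\Big\{e^{\lambda^\top\Pi BS_n(A\Pi x)}:\ A,B\in\mathcal S,\ \Pi B\Phi_nA\Pi=\Pi\Big\},\tag{5}$$
with $\max\emptyset=0$, and put
$$H_\Pi(x,\lambda)=\inf_{n\ge1}\frac1n\log\mathbb E\,\Xi_n^\Pi(x,\lambda),\qquad L_\Pi(x,\cdot)=H_\Pi(x,\cdot)^*.\tag{6}$$
We call $\Pi$ a *mode* if $H_\Pi\not\equiv-\infty$.

The constraint in (5) says that $n$ rounds of communication have not erased any of the information that $\Pi$ retains. The maximum is upper semicontinuous in $(W_k,F_k)_{k\le n}$, and hence measurable.

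**Lemma 7 (Properties of $H_\Pi$ and $L_\Pi$).** The infimum in (6) is a limit. If $\Pi$ is a mode, then $H_\Pi$ is finite and convex in $\lambda$, $L_\Pi\ge0$, and $L_\Pi(x,v)=\infty$ unless $\Pi v=v$. Furthermore, for $\nu>0$ and $r\ge0$,
$$|H_\Pi(x,\lambda)-H_\Pi(y,\lambda)|\le K|x-y||\lambda|_*,\tag{7}$$
$$|v|\le K|x|+\big(L_\Pi(x,v)+\Lambda_0(\nu)\big)/\nu,\tag{8}$$
$$\min_{|v'-v|\le r}L_\Pi(x,v')=\sup_\lambda\{\lambda^\top v-H_\Pi(x,\lambda)-r|\lambda|_*\}.\tag{9}$$

*Proof.* If $(A,B)$ is feasible in (5) for $n+m$ iterations, then $(A,B\Phi'_m)$ is feasible for the first $n$ and $(\Phi_nA,B)$ for the last $m$. By (3), $\Xi_{n+m}\le\Xi_n\Xi'_m$, and Fekete's lemma gives the limit.

Hölder's inequality gives convexity. From (4) we get (7) and $H_\Pi(x,\lambda)\le\Lambda_0(|\lambda|_*)+K|x||\lambda|_*$. A convex function that never equals $+\infty$ is either finite or identically $-\infty$, so $H_\Pi$ is finite for a mode. The same upper bound yields $L_\Pi\ge0$ and (8).

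The restriction $\Pi v=v$ holds because $H_\Pi$ depends on $\lambda$ only through $\Pi^\top\lambda$. Finally, (9) is the formula for the conjugate of a sum. ∎

By (7)–(9), a sublevel set $\{v:L_\Pi(x,v)\le c\}$ that is nonempty for one $x$ is nonempty and compact for all $x$. It is $K$-Lipschitz in $x$ for the Hausdorff distance.

**Definition 8 (Paths and action).** A *path* from $x$ to $y$ on $[r_0,r_m]$ consists of times $r_0<\dots<r_m$, modes $\Pi_1,\dots,\Pi_m$, and absolutely continuous functions $\phi_j:[r_{j-1},r_j]\to\operatorname{range}\Pi_j$ such that
$$\phi_1(r_0)\in\mathcal Sx,\qquad\phi_{j+1}(r_j)\in\mathcal S\phi_j(r_j),\qquad y\in\mathcal S\phi_m(r_m).$$
For a parameter $\kappa\ge0$, its *action* is
$$\mathcal A(\phi)=\sum_{j=1}^m\int_{r_{j-1}}^{r_j}e^{\kappa s}L_{\Pi_j}(\phi_j(s),\dot\phi_j(s))\,ds.$$
We set
$$I_T(x,y)=\lim_{\eta\downarrow0}\ \inf\{\mathcal A(\phi):\phi\text{ is a path on }[-T,0]\text{ from }x\text{ to some }y',\ |y'-y|<\eta\}.$$

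Jumps do not increase the norm. By (8) and Gronwall's inequality, paths on $[-T,0]$ with bounded starting point and bounded action are therefore uniformly bounded. In particular, $I_T(x,\cdot)$ is a good rate function.

## IV. Main result

Fix $T>0$ and $\kappa\ge0$. Let the number of iterations $n$, the steps $\alpha_1,\dots,\alpha_n$ and the state $X_0$ depend on $\varepsilon$. Assign to iteration $k$ the time $s_k=-\sum_{j=k+1}^n\alpha_j$. Suppose that, as $\varepsilon\to0$ along any given sequence,
$$X_0\to x,\qquad s_0\to-T,\qquad\max_k\big|e^{\kappa s_k}\alpha_k/\varepsilon-1\big|\to0.\tag{10}$$
A constant step $\varepsilon$ corresponds to $\kappa=0$.

**Theorem 9 (Finite horizon).** Under Assumption 1 and (10), $X_n$ satisfies the large deviations upper bound with speed $1/\varepsilon$ and good rate function $I_T(x,\cdot)$. If some matrix in the support of $W_1$ fixes $x$, then $X_n$ satisfies the full LDP with this rate function.

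**Theorem 10 (Inaccuracy rates).** Let Assumptions 1 and 4 hold, and let $\alpha_t=at^{-\gamma}$ with $a>0$. Suppose that either

1. $0<\gamma<1$, and put $\kappa=0$; or
2. $\gamma=1$, $q=1$ and $a\mu\ge1$, and put $\kappa=1/a$.

Then, from any initial state, $X_t$ satisfies the LDP with speed $1/\alpha_t$ and good rate function
$$I(y)=\lim_{\eta\downarrow0}\ \liminf_{T\to\infty,\ T\in\mathbb N}\ \inf_{|y'-y|<\eta}I_T(x,y').\tag{11}$$
Here $x$ is any point fixed by a matrix in the support of $W_1$, for example $x=0$. The conclusion of case 1 also holds for a constant step $\alpha\to0$ and times $t$ with $\alpha t\to\infty$.

By the contraction principle, node $i$ in algorithm (1) then satisfies the LDP with
$$I_i(y)=\min\{I(x):x_i=y\}.$$

**Remark 11.** The condition on $x$ in Theorem 9 holds in (1) whenever the nodes start from a common value. It holds for every $x$ if all links can fail together. It only serves to exclude periodicity: if $F_t=0$ and $W_t$ always swaps two coordinates, then $X_n$ can oscillate with the parity of $n$.

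### A. The rate function for symmetric networks

Let $\Lambda_i(y,\lambda)=\log\mathbb Ee^{\lambda^\top g_{i,t}(y)}$. For a cluster $V'\subseteq V$ define
$$L_{V'}(y,v)=\sup_\lambda\Big\{\lambda^\top v-\sum_{i\in V'}\Lambda_i\big(y,\lambda/|V'|\big)\Big\}.$$
This is the cost for a fusion center serving $V'$ to move with velocity $v$. For a partition $\mathcal P$ of $V$, let $J_{\mathcal P}$ be the matrix that averages within its clusters. Let $p_{\mathcal P}$ be the probability that $W_t$ has no positive entry between different clusters.

**Lemma 12.** Under Assumption 3, the modes are the matrices $J_{\mathcal P}\in\mathcal S$ with $p_{\mathcal P}>0$. They include the partition into components of any union of communication graphs that occur with positive probability. If $x$ and $v$ take constant values $x_{V'}$ and $v_{V'}$ on each cluster $V'$, then
$$L_{J_{\mathcal P}}(x,v)=|\log p_{\mathcal P}|+\sum_{V'\in\mathcal P}L_{V'}(x_{V'},v_{V'}).\tag{12}$$

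The proof is in Appendix B. We call $\mathcal P=\{V\}$ the *consensus mode* and the other modes *split*. In a split mode, (12) is at least
$$\mathcal J=\min_{\mathcal P\ne\{V\}}|\log p_{\mathcal P}|>0,$$
which is the rate of consensus of [6].

**Remark 13 (The linear case).** In the model of [1], $\kappa=1$ and $L_{V'}(y,v)=|V'|I_Z(y+v)$, where $I_Z$ is the Cramér function of the observations. Consider a path that splits once, at time $\log u$. Let $\phi_i+\dot\phi_i$ equal $y_1$ before the split and $y_2$ after it, and let the other clusters move at no cost. As $T\to\infty$, node $i\in V'$ ends at $uy_1+(1-u)y_2$, with action
$$uNI_Z(y_1)+(1-u)\big(|V'|I_Z(y_2)+|\log p_{\mathcal P}|\big).$$
Minimizing gives the convex envelopes found in [1]. The exact rate also allows repeated splits and partial exchanges between clusters.

## V. Application to decentralized learning

Assumption 3 is in force in this section. Let $b(\theta)=0$ and $\boldsymbol\theta=1\otimes\theta$, and assume that $\sum_ig_{i,t}(\theta)$ has a nonsingular covariance matrix. Define
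$$Q(x)=\lim_{\eta\downarrow0}\ \inf_{T>0}\ \inf_{|x'-x|<\eta}I_T(\boldsymbol\theta,x').$$
Resting at $\boldsymbol\theta$ costs nothing, so $I=Q$ whenever Theorem 10 applies.

The covariance condition and convexity give $\sum_i\Lambda_i(\theta,\lambda/N)\ge c\min\{|\lambda|^2,|\lambda|\}$ for some $c>0$. With (7), this gives $L_V(y,v)\le Cr^2$ when $|y-\theta|\le r$, $|v|\le r$ and $r$ is small. Moving along a segment at speed $r$, we obtain:
$$\text{if }|y-\theta|,|z-\theta|\le r,\text{ a consensus path joins }z\text{ to }y\text{ with action at most }Cr|y-z|.\tag{13}$$

### A. Equivalence with the fusion center

The fusion center runs $Y_t=Y_{t-1}+\alpha_tN^{-1}\sum_ig_{i,t}(Y_{t-1})$. It is a one-node instance of (1) with running cost $L_V$. In the setting of the next theorem, Lemma 5 and Theorem 10 apply to it, and we denote its rate function by $I_c$.

**Theorem 14.** Consider decentralized SGD, either in case 2 of Lemma 5 with $0<\gamma<1$, or in case 1 with $\gamma=1$ and $a\mu\ge1$. Then $I_i\le I_c$ everywhere, and there is $r>0$ such that
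$$I_i(y)=I_c(y)\qquad\text{for all }i\in V\text{ and }|y-\theta|\le r.$$

This equality holds however rarely the links work and however different the local losses are. These features affect only the radius.

*Proof.* Paths in the consensus mode give $I_i\le I_c$. For the converse, put $I_c^\nu(y)=\inf_z\{I_c(z)+\nu|y-z|\}$.

*Step 1.* We claim that every absolutely continuous $\psi$ satisfies
$$e^{\kappa s'}I_c^\nu(\psi(s'))\le e^{\kappa s}I_c^\nu(\psi(s))+\int_s^{s'}e^{\kappa u}L_V(\psi,\dot\psi)\,du.\tag{14}$$
Shift time so that $[s,s']=[-T,0]$, and call the integral $\mathcal A$. Choose $k=k(t)$ with $\sum_{j=k+1}^t\alpha_j\to T$, so that $\alpha_t/\alpha_k\to e^{-\kappa T}$.

Fix $z$ and $\eta>0$, and consider two independent events. The first is $|Y_k-z|<\eta$. The second is that iterations $k+1,\dots,t$ map $\psi(-T)$ to within $\eta$ of $\psi(0)$. By Theorems 9 and 10, both occur with probability at least $\exp(-(e^{-\kappa T}I_c(z)+\mathcal A+o(1))/\alpha_t)$.

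These iterations form a map with Lipschitz constant at most $e^{-\kappa T}+o(1)$. Hence, on both events and for large $t$,
$$|Y_t-\psi(0)|\le e^{-\kappa T}|z-\psi(-T)|+3\eta.$$
By the upper bound for $Y_t$, this closed ball contains a point where $I_c\le e^{-\kappa T}I_c(z)+\mathcal A$. Letting $\eta\to0$ and minimizing over $z$ proves (14). Letting $\nu\to\infty$ gives (14) for $I_c$ as well.

*Step 2.* Choose $R$ such that $I(x)\ge1$ when $|x-\boldsymbol\theta|\ge R$, and let
$$\Psi(x)=I_c^\nu(\bar x)+\nu|x-1\otimes\bar x|.$$
This function is $2\nu$-Lipschitz and vanishes at $\boldsymbol\theta$. It does not increase at jumps, since the matrices in $\mathcal S$ are doubly stochastic.

In a split mode with running cost $L\ge\mathcal J$, as long as $|\phi-\boldsymbol\theta|\le R$, inequality (8) gives
$$\frac d{ds}\big(e^{\kappa s}\Psi(\phi)\big)\le2\nu e^{\kappa s}(\kappa R+L+C)\le e^{\kappa s}L,$$
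provided $\nu$ is small. Fix such a $\nu$ with $2\nu R\le1$. Together with (14), this shows that inside the ball $e^{\kappa s}\Psi(\phi)$ grows no faster than the action.

Consider a path from $\boldsymbol\theta$ that ends inside the open ball. Suppose it leaves that ball, and let $s$ be its last time outside. The action up to $s$ is at least $e^{\kappa s}$. The path continues from a point of the closed ball, where $\Psi\le1$. So, whether or not it leaves, its action is at least the final value of $\Psi$. It follows that $I\ge\min\{1,\Psi\}$, and therefore $I_i\ge\min\{1,I_c^\nu\}$.

*Step 3.* By (13) and (14), $I_c$ is $\nu$-Lipschitz on the ball of radius $2r$ about $\theta$ if $r$ is small. For $|y-\theta|\le r$ and $z$ outside that ball, $I_c(y)\le\nu r\le\nu|y-z|$. Thus $I_c^\nu(y)=I_c(y)$, and this value is at most $1$ for small $r$. ∎

### B. Where the equivalence ends

Following [1], call node $i$ *critical* if it is isolated with probability $e^{-\mathcal J}>0$. An example is a pendant node under i.i.d. link failures.

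**Theorem 15.** Let $d=1$, $N\ge2$, $0<\gamma<1$ and $g_{j,t}(y)=-f'(y)+\sigma\xi_{j,t}$. Here $f$ is strongly convex with Lipschitz derivative, and the $\xi_{j,t}$ are standard Gaussian. If $i$ is critical, then
$$I_i(y)=\frac1{\sigma^2}\left|\int_\theta^y\min\Big\{2N|f'(u)|,\ |f'(u)|+\sqrt{f'(u)^2+2\sigma^2\mathcal J}\Big\}\,du\right|.$$
This equals $I_c(y)=2N(f(y)-f(\theta))/\sigma^2$ if and only if
$$f'(y)^2\le\frac{\sigma^2\mathcal J}{2N(N-1)}.\tag{15}$$

As $|y|\to\infty$, the ratio $I_i(y)/I_c(y)$ tends to $1/N$, so the gain from cooperation disappears.

*Proof.* By symmetry, take $y\ge\theta$. Here $L_{V'}(u,v)=|V'|(v+f'(u))^2/(2\sigma^2)$. For $u\ge\theta$ and $v\ge0$,
$$\frac{N(v+f')^2}{2\sigma^2}\ge\frac{2Nf'v}{\sigma^2},\qquad \mathcal J+\frac{(v+f')^2}{2\sigma^2}\ge\frac{\big(f'+\sqrt{f'^2+2\sigma^2\mathcal J}\big)v}{\sigma^2}.\tag{16}$$
Equality holds at $v=f'$ and at $v=\sqrt{f'^2+2\sigma^2\mathcal J}$, respectively.

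Along a path from $\boldsymbol\theta$, let $m=\max\{\theta,\phi_1,\dots,\phi_N\}$, where the subscripts denote nodes. Jumps do not increase $m$. At almost every time with $\dot m>0$, some cluster has position $m$ and velocity $\dot m$. By (12) and (16), the running cost is then at least $\dot m/\sigma^2$ times the stated integrand at $m$. Integration shows that $I_i(y)$ is at least the claimed value.

The first term of the minimum is the smaller one exactly in the range (15). To attain the bound, leave $\theta$ at arbitrarily small cost using (13), and move in consensus with $v=f'$ while (15) holds. Then use the partition into components of the union of all positive-probability graphs that isolate $i$, for which $p_{\mathcal P}=e^{-\mathcal J}$. Move node $i$ with the second optimal velocity and the other clusters with velocity $-f'$. Equality holds in (16) throughout. The same argument without split modes gives $I_c$. ∎

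### C. Escape from a local minimum

We now drop convexity and Assumption 4.

**Theorem 16.** Let the step $\alpha$ be constant, so that $\kappa=0$, and let $X_0=\boldsymbol\theta$. Suppose $\theta$ is asymptotically stable for $\dot y=b(y)$. Let $G\ni\boldsymbol\theta$ be a bounded open set such that $\bar x$ lies in the basin of $\theta$ for every $x\in\operatorname{cl}G$. Let $\tau_G=\min\{t:X_t\notin G\}$. Then, as $\alpha\to0$,
$$\mathbb P(\tau_G\le e^{M/\alpha})\to0\ \text{ if }M<\inf_{x\notin G}Q(x),\qquad \mathbb P(\tau_G\ge e^{M/\alpha})\to0\ \text{ if }M>\inf_{x\notin\operatorname{cl}G}Q(x).$$

The proof is in Appendix C. By monotonicity, the two infima agree for concentric balls of all but countably many radii.

Link failures can cause an escape on their own. Suppose that the clusters of a mode $\mathcal P$ start at $\theta$, follow their own mean fields, and leave $\operatorname{cl}G$ by time $T$. By (12), the escape exponent is then at most $T|\log p_{\mathcal P}|$, however small the gradient noise is.

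## VI. Proof of Theorems 9 and 10

We begin with two estimates used in both bounds. By Chernoff's inequality,
$$\mathbb P\Big(\sum_{k\le n}\zeta_k>Rn\Big)\le e^{-n(R-\Lambda_0(1))}.\tag{17}$$

Next, divide $[-T,0]$ into intervals of lengths $\delta_l\le\delta\le1$, and let $w_l$ be the integral of $e^{\kappa s}$ over interval $l$. By (10), this interval corresponds to a *block* of $n_l$ iterations with $\varepsilon n_l\to w_l$. For small $\varepsilon$, the steps in the block equal $(1+O(\delta))\delta_l/n_l$. This remains true if the ends of the block are moved by boundedly many iterations.

Index a block from $1$ and start it at $z$. Then
$$X_k=\Phi_kz+\sum_{j\le k}\alpha_j\Phi(k,j+1)F_j(X_{j-1}).$$
Gronwall's inequality bounds $|X_k-\Phi_kz|$ by $C\varepsilon\sum_{j\le n_l}(\zeta_j+|z|)$. Substituting this bound back gives
$$\Big|X_{n_l}-\Phi_{n_l}z-\frac{\delta_l}{n_l}S_{n_l}(z)\Big|\le C\delta\,\varepsilon\sum_{j\le n_l}(\zeta_j+|z|),\tag{18}$$
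where $C$ depends only on $K$, $T$ and $\kappa$.

### A. Proof of the upper bound in Theorem 9

For pairs in $\mathcal S^2$, write $(B,A)\preceq(B',A')$ if $A'=UA$ and $B=B'U$ for some $U\in\mathcal S$. This relation is reflexive and transitive, and it is closed because $\mathcal S$ is compact. A *chain* is a nonempty set of pairwise comparable pairs. The product $BA$ takes a single value $\Theta$ on a chain. For example,
$$\mathcal C_n=\{z^{(0)},\dots,z^{(n)}\},\qquad z^{(k)}=(\Phi(n,k+1),\Phi_k),$$
is a chain with $\Theta=\Phi_n$.

A *scheme* at $x$ consists of:

- pairs $(B_1,A_1)\preceq\dots\preceq(B_m,A_m)$;
- modes $\Pi_j$ with $\Pi_jA_j=A_j$ and $B_j\Pi_j=B_j$;
- vectors $v_j$, and weights $\tau_j>0$ that sum to one.

Its *outcome* is $(\Theta,\sum_j\tau_jB_jv_j)$, and its *cost* is $\sum_j\tau_jL_{\Pi_j}(A_jx,v_j)$. Let $\mathcal R(x,c)$ be the set of outcomes of schemes with cost at most $c$.

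**Lemma 17.** For all $x$, $c\ge0$ and $\eta>0$,
$$\limsup_n\frac1n\log\mathbb P\Big(\operatorname{dist}\big((\Phi_n,S_n(x)/n),\mathcal R(x,c)\big)\ge\eta\Big)\le-c.$$

*Proof. Step 1: an idempotent for each pair.* For $z=(B,A)$, the set
$$\mathcal S_z=\{U\in\mathcal S:UA=A,\ BU=B\}$$
is a compact semigroup containing the identity. Choose an idempotent $\Pi=\Pi_z$ of minimal rank in it. We claim that
$$\text{for each }U\in\mathcal S_z\text{ there is }U'\in\mathcal S_z\text{ with }\Pi U'U\Pi=\Pi.\tag{19}$$
Every nonempty compact semigroup contains an idempotent [20]. Let $\Pi'$ be one in the closure of the positive powers of $\Pi U\Pi$. Then $\Pi'=\Pi\Pi'\Pi$, so minimality of the rank forces $\Pi'=\Pi$. By compactness, $\Pi'=U''\Pi U\Pi$ for some $U''\in\mathcal S_z$. Now take $U'=U''\Pi$.

*Step 2: approximate returns to a pair.* Fix $\lambda$. Let $\Xi_k^{z,r}$ be the maximum of $\exp(\lambda^\top BB'S_k(A'Ax))$ over those $A',B'\in\mathcal S$ for which $U=B'\Phi_kA'$ satisfies
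$$\|UA-A\|\le r,\qquad\|BU-B\|\le r.\tag{20}$$
As in Lemma 7, $\mathbb E\Xi_k^{z,r}$ is submultiplicative in $k$. By compactness, $\Xi_k^{z,r}\downarrow\Xi_k^{z,0}$ as $r\downarrow0$.

For $r=0$, (19) shows that $(A',U'B')$ is feasible in (5). Since $B\Pi U'=B$ and $\Pi A=A$, we obtain
$$\Xi_k^{z,0}\le\Xi_k^{\Pi}(Ax,B^\top\lambda).$$
Let $\beta>H_\Pi(Ax,B^\top\lambda)$ be a real number. Then $\mathbb E\Xi_k^{z,0}<e^{k\beta}$ for some $k$. By dominated convergence the same holds for all small $r>0$. For such $r$, submultiplicativity gives
$$\mathbb E\,\Xi_k^{z,r}\le Ce^{k\beta}\quad\text{for all }k\ge0.\tag{21}$$

*Step 3: duality on a chain.* By (17), we may work on the event $\mathcal E=\{\sum_{k\le n}\zeta_k\le Rn\}$, where $R=c+\Lambda_0(1)$. Since $\preceq$ is closed, the closed chains form a compact space for the Hausdorff distance. Let $\mathcal K$ be the compact set of all $(\mathcal C,u)$ such that $\mathcal C$ is a closed chain, $|u|\le R+K|x|$, and $\operatorname{dist}((\Theta,u),\mathcal R(x,c))\ge\eta$.

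Fix $\eta'>0$. It suffices to give each $(\mathcal C,u)\in\mathcal K$ a neighborhood in which $(\mathcal C_n,S_n(x)/n)$ lies, on $\mathcal E$, with probability at most $e^{-n(c-3\eta')+o(n)}$.

Let $\psi(u')$ be the infimum of the costs of schemes with outcome $(\Theta,u')$ that use pairs $z\in\mathcal C$ and their idempotents $\Pi_z$. Two such schemes can be merged, because $\mathcal C$ is a chain. Hence $\psi$ is convex. It is also nonnegative, and
$$\psi^*(\lambda)=\sup_{z=(B,A)\in\mathcal C}H_{\Pi_z}(Ax,B^\top\lambda).$$
We have $\psi\ge c$ near $u$, so $\psi^{**}(u)\ge c$. Choose $\lambda$ and a real $\beta>\psi^*(\lambda)$ with $\lambda^\top u-\beta\ge c-\eta'$.

For each $z\in\mathcal C$, choose $r_z>0$ that satisfies (21) and $r_z|\lambda|_*(R+2K|x|)\le\eta'$. Cover $\mathcal C$ by finitely many open balls $O_1,\dots,O_m$, with centers $z_j=(B_j,A_j)\in\mathcal C$ and radii $r_{z_j}/2$ in the maximum norm on pairs. Our neighborhood is
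$$\Big\{(\mathcal C',u'):\ \mathcal C'\subset\bigcup_jO_j,\quad\lambda^\top u'>\lambda^\top u-\eta'\Big\}.$$

*Step 4: cutting the trajectory.* Suppose $\mathcal C_n\subset\bigcup_jO_j$. Take a ball containing $z^{(0)}$, go to the last index at which $z^{(k)}$ lies in that ball, take one more step, and repeat. This divides the iterations into at most $m$ stretches, separated by single steps. Each stretch begins and ends in the same ball.

Consider a stretch from $k$ to $k'$ with ball $O_j$. Its product $U=\Phi(k',k+1)$ satisfies (20) for $z_j$ and $r=r_{z_j}$. Its contribution to $S_n(x)$ is $\Phi(n,k'+1)S'(\Phi_kx)$, where $S'$ is formed from its own iterations. Replace this contribution by $B_jS'(A_jx)$. By (4), on $\mathcal E$ all these replacements together change $\lambda^\top S_n(x)$ by at most $n\eta'$. Also, $\exp(\lambda^\top B_jS'(A_jx))$ is at most the variable $\Xi_{k'-k}^{z_j,r_{z_j}}$ of that stretch.

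There are polynomially many choices of endpoints and balls. For a fixed choice, the stretches and the single steps are independent. Hence (21) gives
$$\mathbb E\Big[e^{\lambda^\top S_n(x)};\ \mathcal E,\ \mathcal C_n\subset\bigcup_jO_j\Big]\le e^{n(\beta+\eta')+o(n)}.$$
Markov's inequality gives the required bound for the neighborhood. ∎

To turn schemes into paths we use Filippov's theorem [21, Theorem 10.4.1], in the following form. Let $\Gamma$ be a $K$-Lipschitz set-valued map with nonempty compact values. Let $\psi$ be absolutely continuous with $\operatorname{dist}(\dot\psi,\Gamma(\psi))\le\rho$. Then from any initial point there is a solution of $\dot\phi\in\Gamma(\phi)$ with
$$|\phi(s)-\psi(s)|\le e^{Ks}\big(|\phi(0)-\psi(0)|+\rho s\big).$$

**Lemma 18.** Consider a scheme at $x$ with finite cost $c$ and outcome $(\Theta,u)$, and let $\omega=\delta\sum_j\tau_j|v_j|$. From any $x'$ there is a path of duration $\delta$ with $\int L\le\delta c$ whose endpoint $y$ satisfies
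$$|y-\Theta x-\delta u|\le e^{K\delta}\big(|x'-x|+K\delta\omega\big).$$

*Proof.* Choose $U_j\in\mathcal S$ with $A_{j+1}=U_jA_j$ and $B_j=B_{j+1}U_j$. Define a reference path $\psi$ from $x$ as follows. It first jumps by $A_1$. In phase $j$ it moves with velocity $v_j$ for time $\delta\tau_j$. It jumps by $\Pi_{j+1}U_j$ between phases, and by $B_m$ at the end.

In phase $j$, $\psi$ lies in the range of $\Pi_j$ and $|\psi-A_jx|\le\omega$. Since $B_{j+1}\Pi_{j+1}U_j=B_j$, the quantity $B_j\psi$ is unchanged on passing to the next phase. So $\psi$ ends at $\Theta x+\delta u$.

Let $\Gamma_j(y)=\{v:L_{\Pi_j}(y,v)\le L_{\Pi_j}(A_jx,v_j)\}$. This map is $K$-Lipschitz, and $\operatorname{dist}(\dot\psi,\Gamma_j(\psi))\le K\omega$ in phase $j$. Starting from $x'$, use the same jump matrices and apply Filippov's theorem in each phase. The jumps do not increase distances, so the estimate follows. ∎

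**Lemma 19.** Assume (10), and fix $M>0$, $\eta_0>0$ and $m\in\mathbb N$. Outside an event of probability at most $e^{-(M+o(1))/\varepsilon}$, there is a path from $x$ on $[-T,0]$ with action at most $M$ and the following property. It is a concatenation of $m$ paths of duration $T/m$, whose endpoints lie within $\eta_0$ of the iterates at the corresponding times.

*Proof.* Use equal blocks of duration $\delta$, where $\delta$ divides $T/m$. By (17), we may assume that $\varepsilon\sum_k\zeta_k$ is bounded by a constant independent of $\delta$. All iterates then lie in a fixed ball. Let $\mathcal N$ be a finite $\eta$-net of that ball.

For block $l$ and $z\in\mathcal N$, let $c_l(z)$ be the infimum of those $c\ge0$ for which the block's pair $(\Phi_{n_l},S_{n_l}(z)/n_l)$ is at distance less than $\eta$ from $\mathcal R(z,c)$. Lemma 17 gives
$$\mathbb P(c_l(z)>c)\le e^{-(w_lc+o(1))/\varepsilon}.$$
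Different blocks are independent. Round the $c_l$ to a fine finite grid, and take a union bound over the finitely many sequences $(z_l)$ in $\mathcal N$. Outside an event of probability at most $\exp(-(e^{-\kappa\delta}M+o(1))/\varepsilon)$, every such sequence satisfies
$$\sum_lw_lc_l(z_l)<e^{-\kappa\delta}M.$$

Now take $z_l$ within $\eta$ of the iterate at the start of block $l$. Choose schemes at the $z_l$ with outcomes within $\eta$ of the blocks' pairs and with costs $c_l$ such that $\sum_lw_lc_l<e^{-\kappa\delta}M$. Concatenate the paths of Lemma 18, starting from $x$. The total action is at most $e^{\kappa\delta}\sum_lw_lc_l\le M$.

By (8), for every $\nu>0$ the quantity $\omega$ of each block is at most $C\delta+(e^{\kappa T}M+\delta\Lambda_0(\nu))/\nu$. It is therefore bounded by a deterministic $\omega(\delta)$ that tends to zero with $\delta$.

Let $e_l$ be the distance between the path and the iterate after block $l$. By (18) and Lemma 18,
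$$e_l\le e^{K\delta}e_{l-1}+C\eta+C\delta\,\omega(\delta)+C\delta\,\varepsilon\sum_{k\in\text{block }l}(\zeta_k+1).$$
Hence $\max_le_l\le C(\eta/\delta+\omega(\delta)+\delta)+o(1)$. This is less than $\eta_0$ if we choose first $\delta$ and then $\eta$ small. The event in the lemma does not depend on $\delta$, so we may let $\delta\to0$ in the probability bound. ∎

To finish, let $G$ be closed and $0<M<\inf_GI_T(x,\cdot)$. The endpoints of paths with action at most $M$ lie in the compact set $\{I_T(x,\cdot)\le M\}$, which has positive distance from $G$. Lemma 19 with $m=1$ proves the upper bound.

### B. Proof of the lower bound in Theorem 9

Let $A\in\mathcal S$ and $\eta>0$. A *connector* for $A$ is an event on a fixed number of iterations, on which the product of the weights is within $\eta$ of $A$ and the $\zeta_k$ are bounded by a constant. By the definition of $\mathcal S$, there is a connector of positive probability.

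Fix a mode $\Pi$ and a point $z=\Pi z$. For $v=\Pi v$ let
$$\pi_n(v,\eta)=\mathbb P\big(\|\Phi_n-\Pi\|<\eta,\ |S_n(z)-nv|<n\eta\big),$$
$$\ell(v)=-\lim_{\eta\downarrow0}\ \lim_{m\to\infty}\ \liminf_{n\to\infty}\frac1n\log\max_{n-m\le n'\le n}\pi_{n'}(v,\eta).$$
Put $\ell=\infty$ outside the range of $\Pi$.

**Lemma 20.** We have $\ell\le L_\Pi(z,\cdot)$.

*Proof.* The function $\ell$ is nonnegative and lower semicontinuous. Concatenate independent blocks for $v_1$ and $v_2$, each of length $n/2-O(1)$. By (3) and (4), the result is a block for $(v_1+v_2)/2$ with tolerance $C\eta$. Thus $\ell$ is convex.

Write $H=H_\Pi(z,\cdot)$ and $\Xi_n=\Xi_n^\Pi(z,\cdot)$. Suppose $H$ is differentiable at $\lambda$. The vector $v=\nabla H(\lambda)$ lies in the range of $\Pi$. We show that
$$\ell(v)\le\lambda^\top v-H(\lambda).\tag{22}$$

Let $\mathcal G_n$ be the event that some feasible pair $(A,B)$ in (5) satisfies $|\Pi BS_n(Az)-nv|\le n\eta$. Take a finite set $\mathcal U$ such that $\max_{u\in\mathcal U}u^\top w\ge|w|/2$ for all $w$. Considering a maximizer in (5), we get for every $r>0$
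$$\Xi_n(\lambda)\le1_{\mathcal G_n}e^{n(\lambda^\top v+\eta|\lambda|_*)}+\sum_{u\in\mathcal U}\Xi_n(\lambda+ru)\,e^{-nr(u^\top v+\eta/2)}.$$
For small $r$, differentiability gives $H(\lambda+ru)-r(u^\top v+\eta/2)<H(\lambda)$ for all $u\in\mathcal U$. Since (6) is a limit, taking expectations yields
$$\liminf_n\frac1n\log\mathbb P(\mathcal G_n)\ge H(\lambda)-\lambda^\top v-\eta|\lambda|_*.$$
By (17), this bound survives the additional requirement $\sum_{k\le n}\zeta_k\le Rn$, with $R$ independent of $\eta\le1$.

Cover $\mathcal S^2$ by finitely many $\eta$-balls. At the loss of a constant factor, we may also require the pair $(A,B)$ to lie in one deterministic ball, whose center $(A_0,B_0)$ may depend on $n$. Put a connector for $A_0\Pi$ before the block and a connector for $\Pi B_0$ after it. This adds boundedly many iterations and costs another constant factor.

The total product is now within $4\eta$ of $\Pi B\Phi_nA\Pi=\Pi$. By (3) and (4), the total sum is within $Cn\eta+O(1)$ of $nv$. Letting $\eta\to0$ proves (22).

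By (22), $\ell^*(\lambda')\ge H(\lambda)+(\lambda'-\lambda)^\top\nabla H(\lambda)$ for all $\lambda'$. Points of differentiability are dense and the gradients are locally bounded, so $\ell^*\ge H$. Therefore $\ell=\ell^{**}\le H^*$. ∎

Let $\phi$ be a path on $[-T,0]$ from $x$ to $y$ with finite action. It suffices to prove that, for every $\eta_0>0$,
$$\liminf_{\varepsilon\to0}\varepsilon\log\mathbb P(|X_n-y|<\eta_0)\ge-\mathcal A(\phi).\tag{23}$$

Divide the phases of $\phi$ into intervals of lengths $\delta_l\le\delta$. Let $\omega(\delta)\to0$ bound the oscillation of $\phi$ on each of them. On interval $l$, let $\Pi_l$ be the mode, $z_l$ the initial value, and $\bar v_l$ the average velocity. By (7), for all $\lambda$,
$$\lambda^\top\bar v_l-H_{\Pi_l}(z_l,\lambda)-K\omega(\delta)|\lambda|_*\le\frac1{\delta_l}\int_{\text{interval }l}L_{\Pi_l}(\phi,\dot\phi)\,ds.$$
By (9), there are vectors $v_l$ with
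$$|v_l-\bar v_l|\le K\omega(\delta),\qquad\sum_lw_lL_{\Pi_l}(z_l,v_l)\le e^{\kappa\delta}\mathcal A(\phi).$$

Fix $\eta>0$. Realize each jump by a connector, and realize interval $l$ by the event that defines $\pi_{n_l'}(v_l,\eta)$ for $\Pi_l$ and $z_l$. By Lemma 20, we can choose deterministic lengths $n_l'=n_l-O(1)$ for which these events have probabilities at least $\exp(-n_l(L_{\Pi_l}(z_l,v_l)+\eta))$. We can also arrange that the total length, connectors included, lies between $n-O(1)$ and $n$.

Place the boundedly many unused iterations at the very beginning. In them, require bounded $\zeta_k$ and weights so close to the matrix fixing $x$ that their product moves $x$ by at most $\eta$.

By independence, all these events occur together with probability at least
$$\exp\big(-(e^{\kappa\delta}\mathcal A(\phi)+C\eta+o(1))/\varepsilon\big).$$
By (17), this remains true if we also require $\varepsilon\sum_k\zeta_k\le R$, with $R$ independent of $\delta,\eta\le1$.

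Any segment of the recursion is a Lipschitz map with constant at most $e^{K(T+1)}$. So $|X_n-y|$ is at most this constant times the sum of the errors that the pieces make when each is started on $\phi$. By (18),
$$|X_n-y|\le C(\omega(\delta)+\delta)+C_\delta\,\eta+o(1).$$
Taking first $\delta$ and then $\eta$ small proves (23). This completes the proof of Theorem 9. ∎

### C. Proof of Theorem 10

For $T\in\mathbb N$, choose $k=k(t)$ with $\sum_{j=k+1}^t\alpha_j\to T$. Iterations $k+1,\dots,t$ satisfy the step conditions in (10), with $\varepsilon=\alpha_t$ and the stated $\kappa$. Let $X_t^T$ be their output when they are started from $x$. By Theorem 9, $X_t^T$ satisfies the LDP with rate function $I_T(x,\cdot)$. We prove that
$$\lim_{R\to\infty}\limsup_t\alpha_t\log\mathbb P(|X_t|>R)=-\infty,\tag{24}$$
$$\lim_{T\to\infty}\limsup_t\alpha_t\log\mathbb P(|X_t-X_t^T|>\eta)=-\infty\quad\text{for all }\eta>0.\tag{25}$$
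By [18, Theorem 4.2.16(a)], (25) implies the lower bound, and the upper bound for compact sets, with rate function (11). By [18, Lemma 1.2.18], (24) then gives the full LDP and goodness.

Fix $t_0$ such that $\alpha_j\le\bar\alpha$ for $j>t_0$. Note that $|X_{t_0}|\le C(1+\sum_{j\le t_0}\zeta_j)$.

*The case $\gamma=1$.* For $j>t_0$, iteration $j$ is $(1-1/j)$-Lipschitz. Thus $j|X_j|\le(j-1)|X_{j-1}|+a\zeta_j$, and so $t|X_t|\le C(1+\sum_{j\le t}\zeta_j)$. This gives (24). Also,
$$|X_t-X_t^T|\le\frac kt|X_k-x|\le\frac Ct\Big(k+\sum_{j\le k}\zeta_j\Big),\qquad \frac kt\to e^{-T/a}.$$
Chernoff's inequality with an arbitrarily large parameter gives (25).

*The case $\gamma<1$.* Apply Assumption 4 to the points $X_{j-1}$ and $0$. For $j>t_0$ this gives
$$|X_j|\le(1-\mu\alpha_j\chi_j)|X_{j-1}|+\alpha_j\zeta_j,$$
where $\chi_j\in\{0,1\}$ has conditional mean at least $q$ given the past. By the Azuma–Hoeffding inequality, the sum of the last $m$ indicators is below $qm/2$ with probability at most $e^{-q^2m/2}$. Outside an event of probability at most $Ce^{-q^2M/(2\alpha_t)}$, this happens for no $m\ge M/\alpha_t$.

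Put $\beta=e^{-\mu q\alpha_t/4}$. Outside the exceptional event, the product of the contraction factors after iteration $j\ge t_0$ is at most $C_M\beta^{2(t-j)}$. Treating $j\ge t/2$ and $j<t/2$ separately shows that $\alpha_j\beta^{t-j}\le C\alpha_t$. Consequently,
$$|X_t|\le C_M\Big(1+\alpha_t\sum_{j\le t}\beta^{t-j}\zeta_j\Big).$$
By convexity of $\Lambda_0$,
$$\log\mathbb E\exp\Big(\sum_{j\le t}\beta^{t-j}\zeta_j\Big)\le\frac{\Lambda_0(1)}{1-\beta}\le\frac C{\alpha_t}.$$
As $M$ is arbitrary, (24) follows.

Now apply the same indicator estimate to the two trajectories started from $X_k$ and $x$. Since $\alpha_t(t-k)\to T$, we get
$$|X_t-X_t^T|\le e^{-\mu qT/2+o(1)}|X_k-x|$$
outside an event of probability at most $e^{-(q^2T/2+o(1))/\alpha_t}$. Together with (24) and $\alpha_k/\alpha_t\to1$, this proves (25). For a constant step the argument is the same, with $t_0=0$. ∎

## VII. Conclusion

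We identified the rate function of nonlinear consensus+innovations algorithms for every i.i.d. law of stochastic weights. In symmetric networks, a rare event is produced by clusters that act as separate fusion centers, pay for the time they stay apart, and exchange values at no cost. For convex losses and nondegenerate noise, such splits do not lower the rate of small deviations, but they can govern large ones. The results require light-tailed innovations and bounded products of the linear parts. Heavy tails, gradient tracking and vanishing consensus weights are not covered.

## Appendix A: Proof of Lemma 5

For $\alpha\le1/K$, a gradient step for a $\mu$-strongly convex loss is $(1-\mu\alpha)$-Lipschitz. This proves part 1.

For part 2, let $x\ne x'$ and put
$$\Delta=\frac{x-x'}{|x-x'|},\qquad\Delta_g=\frac{g_t(x)-g_t(x')}{|x-x'|},\qquad Y=-\Delta^\top\Delta_g\in[0,K].$$
Cocoercivity of convex gradients gives $|\Delta_g|^2\le KY$. Hence $|\Delta+\alpha\Delta_g|^2\le1-\alpha Y$ for $\alpha\le1/K$, and the iteration is $1$-Lipschitz.

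The matrix $W_t$ does not have the eigenvalue $-1$. So $\mathbb E(1-|W_t\Delta|)=0$ forces $W_t\Delta=\Delta$ almost surely, and by connectivity $\Delta$ is then a consensus state. The continuous function
$$\sum_i\Delta_i^\top P_i\Delta_i+\mathbb E(1-|W_t\Delta|)$$
is therefore at least some $2c>0$ on the unit sphere.

It follows that one of the bounded nonnegative variables $Y$ and $1-|W_t\Delta|$ has mean at least $c$. That variable exceeds $c/2$ with probability bounded below. In the first case $|W_t(\Delta+\alpha\Delta_g)|\le1-\alpha c/4$, and in the second it is at most $1-c/2+\alpha K$. Both bounds suffice for small $\bar\alpha$. ∎

## Appendix B: Proof of Lemma 12

We first show that, for $A\in\mathcal S$ and $x\in\mathbb R^N$,
$$|Ax|=|x|\ \Longrightarrow\ Ax=x.\tag{26}$$
Write $A=\lim A_n$ with finite products $A_n$, and apply the factors of $A_n$ to $x$ one at a time. By Birkhoff's theorem, the intermediate vectors lie in the convex hull of the permutations of $x$. Their norms are at least $|A_nx|\to|x|$. By strict convexity of the norm, they are uniformly within $o(1)$ of the finite set of permutations of $x$.

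The eigenvalues of the factors are bounded away from $-1$, so $|y-Wy|^2\le C(|y|^2-|Wy|^2)$. Successive vectors thus differ by $o(1)$ and cannot pass from one permutation to another. This proves (26).

An idempotent in $\mathcal S$ has norm one and is therefore an orthogonal projection. Being symmetric and stochastic, it is block diagonal with irreducible blocks. By the Perron–Frobenius theorem it equals some $J_{\mathcal P}$.

Suppose $\Pi=J_{\mathcal P}$ and $\Pi B\Phi_nA\Pi=\Pi$. A vector in the range of $\Pi$ keeps its norm through every factor, so by (26) it is fixed by $A$, by each $W_k$ and by $B$. A Euclidean contraction and its transpose have the same fixed vectors, so also $\Pi B=\Pi W_k=\Pi$. Conversely, if $W_k\Pi=\Pi$ for all $k$, the identity is a feasible choice for $A$ and $B$. For $x=\Pi x$ we conclude that
$$\Xi_n^\Pi(x,\lambda)=\prod_{k\le n}1_{\{W_k\Pi=\Pi\}}e^{\lambda^\top\Pi g_k(x)},\qquad H_\Pi(x,\lambda)=\log p_{\mathcal P}+\sum_i\Lambda_i(x_i,(\Pi\lambda)_i).$$
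Conjugating cluster by cluster gives (12).

Finally, given a collection of graphs of positive probability, multiply one matrix from the support for each graph. The product is doubly stochastic, has positive diagonal, and is irreducible on each component of the union. Its powers converge to the corresponding $J_{\mathcal P}$. ∎

## Appendix C: Proof of Theorem 16

Theorem 9 and Lemma 19 allow any convergent sequence of initial states. The estimates below are therefore uniform over the compact sets of initial states that we use. Following $\dot y=b(y)$ in the consensus mode costs nothing.

**Late escape is unlikely.** Choose $M_1<M$ and a path from $\boldsymbol\theta$ to some $y\notin\operatorname{cl}G$ with action less than $M_1$. From any state $1\otimes\bar x$ with $x\in\operatorname{cl}G$, follow the mean flow until it is close to $\theta$, join $\theta$ using (13), and then take that path. This can be done with action less than $M_1$ and, by resting at $\theta$, in a common time $T$.

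Fix $\rho>0$ with $2\rho<\operatorname{dist}(y,G)$. By Theorem 9, for small $\alpha$, a run of $\lceil T/\alpha\rceil$ iterations takes $1\otimes\bar x$ to within $\rho$ of $y$ with probability at least $e^{-M_1/\alpha}$. A connector for $J_{\{V\}}$ first takes any $x\in G$ to within $\rho e^{-K(T+1)}$ of $1\otimes\bar x$. By the Lipschitz bound for the recursion, the process therefore leaves $G$ within $T/\alpha+O(1)$ iterations with probability at least $ce^{-M_1/\alpha}$, from any state in $G$. The Markov property gives the second claim of the theorem.

**Early escape is unlikely.** We may assume $0\le M<M_1<\inf_{G^c}Q$. By lower semicontinuity and compactness, choose $\eta>0$ such that $Q>M_1+\eta$ within distance $\eta$ of $G^c$. Require also that the averages of all points within $\eta$ of $G$ lie in a compact subset of the basin. Choose a small $r$ with $Cr^2\le\eta$ in (13). Choose $T_0>1$ such that the mean flow from that compact set stays within $r/2$ of $\theta$ after time $T_0-1$.

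Consider a path of duration $T_0$ that starts within $\eta$ of $G$ and has action at most $c\le1$. It stays in a fixed bounded set, and its average $\bar\phi$ is continuous. It spends time at most $c/\mathcal J$ in split modes, and by (8) these contribute at most $Cc$ to $\int|\dot{\bar\phi}-b(\bar\phi)|$.

For the consensus mode, we have $\sum_i\Lambda_i(y,\lambda/N)\le\lambda^\top b(y)+C|\lambda|^2$ for bounded $y$ and $|\lambda|\le1$. Taking $|\lambda|=\sqrt c$ gives $|v-b(y)|\le L_V(y,v)/\sqrt c+C\sqrt c$. Altogether,
$$\int|\dot{\bar\phi}-b(\bar\phi)|\,ds\le C\sqrt c.$$
Fix $c<\mathcal J$ small. By Gronwall's inequality, during its last unit of time the path is at some moment in the consensus mode with average within $r$ of $\theta$.

Let $m>M_1/c$ and $T=mT_0$. Concatenate $m$ paths of duration $T_0$, each starting within $\eta$ of $G$, with total action at most $M_1$. One of them has action at most $c$. Replace everything before its visit near $\boldsymbol\theta$ by the segment from (13). This shows that $Q\le M_1+\eta$ at the final point, which is therefore not within $\eta$ of $G^c$.

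Lemma 19 and the Markov property now give
$$\mathbb P(\tau_G=t)\le e^{-(M_1+o(1))/\alpha}\tag{27}$$
uniformly for $t\ge\lceil T/\alpha\rceil$.

For smaller $t$, pass to a subsequence along which $\alpha t\to T'\le T$. If $T'>0$, then (27) follows from Theorem 9, because $I_{T'}(\boldsymbol\theta,\cdot)\ge Q$. If $T'=0$, it follows from $|X_t-\boldsymbol\theta|\le C\alpha\sum_{k\le t}(\zeta_k+1)$ and Chernoff's inequality. Thus (27) is uniform in $t$, and summing it over $t\le e^{M/\alpha}$ proves the first claim. ∎
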